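\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Db}{\bar{D}}
\newcommand{\vol}{\theta\wedge d\theta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
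\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Nonexistence and instability of CR-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the existence theorem of Eells and Sampson fails for CR-harmonic maps in dimension three. There are closed nonpositively curved three-manifolds which receive no CR-harmonic map of nonzero degree from any embeddable CR three-manifold. When the target is a hyperbolic surface, we prove that a CR-harmonic map of finite Morse index factors locally through a CR function wherever it has rank two. For maps which extend to a K\"ahler filling, we determine when the renormalized energy has a minimizer.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A map $\varphi:(M,g)\to(N,h)$ between closed Riemannian manifolds is \emph{harmonic} if it is a critical point of the Dirichlet energy. Most applications of this notion start from the theorem of J.~Eells and J.~H.~Sampson: if $h$ has nonpositive sectional curvature, then every homotopy class contains a harmonic map, which minimizes the energy \cite{ES64}. When $M$ is a surface, the harmonic maps depend only on the conformal class of $g$.

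V.~B\'erard has constructed a conformally invariant energy in every even dimension, whose critical points are the \emph{conformal-harmonic maps} \cite{Ber13}. In dimension $4$, O.~Biquard and F.~Madani have extended the Eells--Sampson theorem to these maps, under conditions on $[g]$ which make the Paneitz operator nonnegative \cite{BM12}.

The CR counterpart is due to G.~Dietrich \cite{Die18}. He attaches to a map from a strictly pseudoconvex CR manifold to a Riemannian manifold a CR invariant \emph{renormalized energy}, and calls its critical points \emph{CR-harmonic}. One motivation is to have a more abundant substitute for CR-holomorphic maps, and the basic question is whether every homotopy class contains such a map when the target is nonpositively curved. In dimension $3$ there are good reasons to expect this for \emph{embeddable} CR manifolds. On functions, the equation is given by the CR Paneitz operator. If $M$ is embeddable, this operator has closed range by a theorem of C.-Y.~Hsiao, and is nonnegative by a theorem of Y.~Takeuchi \cite{Hsi15,Tak20}. Existence results are also contained in \cite{Die18} when the torsion vanishes, and related rigidity theorems in that case have been obtained by R.~Petit, by T.~Chong, Y.~Dong, Y.~Ren, and G.~Yang, and by S.-Y.~Li and D.~N.~Son \cite{Pet02,CDRY19,LS19}.

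We answer the question in the negative. All maps and metrics in this paper are smooth.

\begin{theo}\label{A}
Every closed hyperbolic $3$-manifold $N$ carries a metric $h$ of nonpositive sectional curvature, hyperbolic outside an arbitrarily small ball, with the following property. If $M$ is any closed, locally embeddable, strictly pseudoconvex CR $3$-manifold, then no CR-harmonic map $M\to(N,h)$ is surjective. In particular, no homotopy class of nonzero degree contains a CR-harmonic map.
\end{theo}

One can take $M=N$, with the CR structure of the boundary of a Stein surface, and the class of the identity (Example \ref{stein}). The metric $h$ has flat points. Our second result shows that the variational approach also fails for targets of constant negative curvature, even in homotopy classes where the energy is nonnegative. It summarizes Theorems \ref{local} and \ref{filling}.

\begin{theo}\label{B}
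Let $M$ be a closed connected strictly pseudoconvex CR $3$-manifold, $N$ a closed hyperbolic surface, and $\varphi:M\to N$ a CR-harmonic map of finite Morse index, for instance a local minimizer of the energy.
\begin{enumerate}
\item Near every point where it has rank two, $\varphi$ is the composition of a CR function and of a harmonic map defined on an open subset of $\C$.
\item If $M$ is locally embeddable and $\varphi_*\pi_1(M)$ is not cyclic, then $\varphi$ is CR-pluriharmonic and has zero energy.
\item If moreover $M$ bounds a compact K\"ahler surface $X$ and $\varphi$ extends continuously to $X$, then $\varphi$ is the boundary value of a pluriharmonic map $X\to N$.
\end{enumerate}
Conversely, the boundary value of a pluriharmonic map $X\to N$ minimizes the energy in its homotopy class.
\end{theo}

Minimizers are thus governed by the existence of holomorphic objects. For example, if $X$ is a tubular neighbourhood of a curve $C$ of genus at least $2$, the class of the projection $M\to C$ has a minimizer if and only if $X$ retracts holomorphically onto $C$ (Corollary \ref{retract}). Example \ref{sym} gives a locally homogeneous $M$ for which it does not, although the class contains an explicit CR-harmonic map. The main estimate holds for all nonpositively curved locally symmetric targets, under a condition on $T\varphi$ which is generic for $\mathrm{SL}_k(\R)/\mathrm{SO}(k)$ (Theorem \ref{unstable}).

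Both theorems are proved by testing the equation against functions $e^{\lambda F}$, where $F$ is a CR peak function. This is the method of L.~H\"ormander for H.~Lewy's unsolvable equation \cite{Lew57,Hor60}. In Theorem \ref{A}, the difficulty is to create a right-hand side outside the range of the Lewy operator for all maps at once, while keeping the sign of the curvature. Theorem \ref{B} is in the spirit of the theorem of Y.-T.~Siu and S.-T.~Yau on stable harmonic spheres \cite{SY80}, but has a different mechanism. The Hessian has order $4$, and along suitable wave packets it is asymptotic to $\lambda^{-1}$ times a negative sum of squares. This instability comes from the curvature of the target. It is distinct from the negative spectrum of the CR Paneitz operator on non-embeddable manifolds, studied for instance in \cite{HT26}. We do not treat higher dimensions, and we do not know whether unstable CR-harmonic maps always exist when the target has strictly negative curvature.

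In Section \ref{secdef}, we write the energy and its gradient in a form suited to computations. Theorem \ref{A} is proved in Section \ref{secobs}. Section \ref{sechess}, which is independent of it, is devoted to the second variation. Section \ref{secsurf} contains the proof of Theorem \ref{B} and the examples.

We use the following conventions. The curvature of $h$ is $\Rm(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. Metrics are extended complex \emph{bilinearly} and denoted by $\la\cdot,\cdot\ra$. We set $|s|^2=\la s,\bar s\ra$, $(s,s')=\int_M\la s,\bar s'\ra\,\vol$, and $\|s\|^2=(s,s)$. The trivial group counts as cyclic.

\section{CR-harmonic maps in dimension $3$}\label{secdef}

\subsection{Definitions}

Let $(M,H,J,\theta)$ be a closed connected strictly pseudoconvex pseudohermitian $3$-manifold, with Reeb field $R$. Let $T_1$ be a local unit section of $T^{1,0}M$, and $(\theta,\theta^1,\theta^{\bar1})$ the coframe dual to $(R,T_1,T_{\bar1})$. The connection form $\omega_1^1$ and the torsion $\tau=\tau_1^{\bar1}$ of the Tanaka--Webster connection satisfy
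\[
d\theta=i\theta^1\wedge\theta^{\bar1},\qquad d\theta^1=\theta^1\wedge\omega_1^1+\bar\tau\,\theta\wedge\theta^{\bar1}.
\]

Let $\varphi:M\to(N,h)$ be a map, with tangent map $T\varphi$, and write $U\varphi=T\varphi(U)$. We couple the Tanaka--Webster connection with the pull-back of the Levi-Civita connection of $h$. The covariant derivatives along $T_1$, $T_{\bar1}$ and $R$ are denoted by $D$, $\Db$ and $\nabla_0$, and we set $\kappa=-i\nabla_0$. The \emph{spin} of a component of a tensor is its number of lower indices $1$ minus its number of lower indices $\bar1$, so that $D$ raises the spin by one. The adjoint of $D$ is $-\Db$, and $\kappa$ is symmetric. We define
\[
a=T_1\varphi,\qquad b=\Db a,\qquad p=D\bar b+i\tau\bar a,\qquad \sigma=\Rm(a,b).
\]
Thus $\bar b=D\bar a$ and $\bar p=\Db b-i\bar\tau a$. On functions, $p$ is the third-order operator of J.~Lee, whose kernel consists of the CR pluriharmonic functions \cite{Lee88}. Its extension to maps appears in \cite{CDRY19}.

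The commutation relations of \cite{Lee88} read $b-\bar b=iR\varphi$ and $D(R\varphi)=\nabla_0a+\tau\bar a$, whence
\begin{equation}\label{ka}
\kappa a=p-Db.
\end{equation}
For a section $s$ of $\varphi^*TN\otimes\C$ of spin $0$, they read
\begin{align}
\Db Ds-D\Db s&=-\kappa s+\Rm(\bar a,a)s,\label{c1}\\
\Db\kappa s-\kappa\Db s&=-i\bar\tau Ds-\Rm(\bar a,b-\bar b)s.\label{c2}
\end{align}
They also hold for functions, without the curvature terms, and for endomorphisms, on which $\Rm$ acts by commutator. For other spins, they hold up to terms of order zero in $s$.

We recall a standard fact. Suppose that an open subset of $M$ is embedded in $\C^2$, with a strictly plurisubharmonic defining function. The Levi polynomial at a point $x$ then restricts to a CR function $F_x$, depending smoothly on $x$, such that
\begin{equation}\label{peak}
F_x(x)=0,\qquad \Re F_x\leq-c\,|\cdot-x|^2\ \text{ near }x,\qquad dF_x(x)\in i\,\R^*\theta,
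\end{equation}
with $c>0$ locally uniform in $x$.

\subsection{Computation of the gradient}

Consider the $1$-form $\omega=a\,\theta^1-ib\,\theta$. For functions, it is the lift of $\partial_b\varphi$ used in \cite{Rum94,Tak20}. We have $\omega+\bar\omega=T\varphi$, and
\begin{equation}\label{domega}
d^\nabla\omega=i\theta\wedge(p\,\theta^1+\bar p\,\theta^{\bar1}).
\end{equation}
Indeed, the coefficient of $\theta^1\wedge\theta^{\bar1}$ is $-b+b$, that of $\theta\wedge\theta^{\bar1}$ is $\bar\tau a+i\Db b$, and $d^\nabla\omega$ is imaginary because $d^\nabla T\varphi=0$. The form $\omega$ is determined by $\omega(T_1)=a$, $\omega(T_{\bar1})=0$ and $\theta\wedge d^\nabla\omega=0$, so it does not depend on $\theta$. We set
\begin{equation}\label{energy}
\En(\varphi)=\frac12\int_M\la\omega\wedge d^\nabla\omega\ra=\frac12\int_M\big(\la b,b\ra+i\bar\tau\la a,a\ra\big)\,\vol.
\end{equation}
By Stokes' formula, the first integral is unchanged when $\omega$ is replaced by $\bar\omega=T\varphi-\omega$. Hence $\En$ is real.

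\begin{prop}\label{grad}
The gradient of $\En$ is $D\bar p-\sigma\bar a$, and it equals $-\frac14P_1(\varphi)$, where $P_1$ is the operator of \cite[Theorem 3.11]{Die18}. Hence $\varphi$ is CR-harmonic if and only if
\begin{equation}\label{EL}
\Db p=\Rm(\bar a,\bar b)a.
\end{equation}
\end{prop}

\begin{proof}
The covariant variations of $a$ and $b$ in a direction $v$ are $Dv$ and $\Db Dv+\Rm(v,\bar a)a$. Since $\la\Rm(v,\bar a)a,b\ra=-\la\sigma\bar a,v\ra$, integration by parts in \eqref{energy} gives the gradient. Equation \eqref{EL} is the conjugate of $D\bar p=\sigma\bar a$. Next, set $\delta_bT\varphi=-(b+\bar b)$. Taking the real part of \eqref{energy}, we get
\[
4\En(\varphi)=\frac12\int_M\big(|\delta_bT\varphi|^2-|R\varphi|^2+4\Im(\tau\la\bar a,\bar a\ra)\big)\,\vol.
\]
The gradient of this expression is
\[
\delta_b\nabla\delta_bT\varphi+\nabla_0R\varphi-4\Im\Db(\tau\bar a)-\Rm(\delta_bT\varphi,a)\bar a-\Rm(\delta_bT\varphi,\bar a)a.
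\]
This is $-P_1(\varphi)$, the curvature having the opposite sign in \cite{Die18}.
\end{proof}

\begin{rk}
The functional $4\En$ is the renormalized energy $F_1$ of \cite{Die18}. In Theorem 4.4 of the arXiv version, the term $|\delta_bT\varphi|^2$ has the other sign, because a cross term is omitted in the expansion of the energy density. The formula above is the one whose critical points solve $P_1(\varphi)=0$. On functions, $2\En$ is the quadratic form of the CR Paneitz operator.
\end{rk}

\begin{defi}
The \emph{Morse index} of a CR-harmonic map $\varphi$ is the supremum of the dimensions of the subspaces of $\Gamma(\varphi^*TN)$ on which the Hessian of $\En$ is negative definite. We call a map \emph{CR-pluriharmonic} if $p=0$, \emph{i.e.} $d^\nabla\omega=0$.
\end{defi}

This agrees with the usual notion for functions. It is weaker than the condition $b=0$, which bears the same name in \cite{CDRY19}.

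\section{An obstruction to existence}\label{secobs}

\subsection{Convex graphs}

Let $u$ be a function on an open subset of $\R^3$, with $|du|<1$, and let $u''$ be its Euclidean Hessian. The metric induced on its graph in Minkowski space is $h_u=|dy|^2-du^2$. For $u_H=\sqrt{1+|y|^2}$, it is the hyperbolic metric. If $E$ is a constant vector field, the Koszul formula and the Gauss equation give
\begin{align*}
\la\nabla_UE,W\ra&=-u''(U,E)\,du(W),\\
\la\Rm(U,V)W,E\ra&=\frac{u''(U,W)u''(V,E)-u''(V,W)u''(U,E)}{1-|du|^2}.
\end{align*}
In particular, $h_u$ has nonpositive sectional curvature when $u$ is convex. Combining these formulas with \eqref{EL}, we obtain:

\begin{lemm}\label{lewy}
If $\varphi$ is CR-harmonic for $h_u$ and $E$ is constant, then
\[
\Db\la p,E\ra=u''(Y,E),\quad\text{where}\quad Y=\frac{u''(\bar a,a)\,\bar b-u''(\bar b,a)\,\bar a}{1-|du|^2}-du(p)\,\bar a.
\]
\end{lemm}

We shall choose $u$ so that $u''(Y,E)$ is not in the range of $\Db$. The building block is a convex function which imitates $|y|$ and is affine off a set of small measure. It comes from the classical approximation of the ball by zonotopes. Fix a smooth even convex function $\gamma$ on $\R$, with $\gamma(s)=|s|$ for $|s|\geq1$, and set $\gamma_t(s)=t\gamma(s/t)$. Let $\mathbb B$ be the unit ball of $\R^3$.

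\begin{lemm}\label{ridge}
For every $\lambda\geq2$, there are a smooth convex function $w_\lambda$ on $\R^3$ and a closed set $S_\lambda$ such that, with constants independent of $\lambda$:
\begin{enumerate}
\item $w_\lambda''=0$ outside $S_\lambda$, and $S_\lambda\cap\mathbb B$ has measure at most $C\lambda^{-1}$;
\item $\|w_\lambda\|_{C^k(\mathbb B)}\leq C_k\lambda^{9k}$ for all $k$;
\item $\left|\int G\,(w_\lambda''-\Hess|y|)\,dy\right|\leq C\lambda^{-4}\|G\|_{C^1}$ for all $G\in C^1_c(\mathbb B)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Cut $\Sph^2$ into $O(\lambda^8)$ pieces of diameter at most $\lambda^{-4}$. Let $2\pi c_l$ be the area of the $l$-th piece, and $\xi_l$ one of its points. With $t=\lambda^{-9}$, set
\[
w_\lambda(y)=\sum_lc_l\,\gamma_t(\xi_l\cdot y),\qquad S_\lambda=\bigcup_l\{|\xi_l\cdot y|\leq t\}.
\]
Then (1) and (2) hold. Let $\hat G(\xi,s)$ be the integral of $G$ over the plane $\xi\cdot y=s$. It is Lipschitz in $(\xi,s)$, with constant $O(\|G\|_{C^1})$. Since $|y|=\frac1{2\pi}\int_{\Sph^2}|\xi\cdot y|\,d\xi$, we have
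\begin{align*}
\int G\Hess|y|\,dy&=\frac1\pi\int_{\Sph^2}\xi\otimes\xi\;\hat G(\xi,0)\,d\xi,\\
\int G\,w_\lambda''\,dy&=\sum_lc_l\,\xi_l\otimes\xi_l\int\gamma_t''(s)\,\hat G(\xi_l,s)\,ds.
\end{align*}
As $\gamma_t''$ is nonnegative, has integral $2$, and is supported in $[-t,t]$, this gives (3).
\end{proof}

\subsection{Construction of the metric}

Choose $\rho\leq\frac12$ so small that $(B(0,\rho),h_{u_H})$ is isometric to a ball of $N$. Set $\delta=\rho^2/100$, $u_P=1+\delta+y_1^2/4$, and
\[
u_0=\tfrac12\big(u_H+u_P+\gamma_{\delta/2}(u_H-u_P)\big).
\]
This regularized maximum is convex on $B(0,\rho)$, and $|du_0|\leq\frac12$. Since $u_H-u_P\geq|y|^2/12-\delta$, it equals $u_H$ for $|y|\geq\rho/2$. It equals $u_P$ on a small open ball $B\subset B(0,\rho/2)$ centred at $0$. Fix $\chi_0\in C_c^\infty(B(0,\rho))$, equal to $1$ on $B(0,\rho/2)$. As $u_H''$ is positive definite, there is $\eta_0>0$ such that
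\[
u=u_0+\chi_0w
\]
is convex and satisfies $|du|<1$ for every convex $w$ with $\|w\|_{C^2(B(0,\rho))}\leq\eta_0$. For such a $w$, the metric $h_u$, extended by the hyperbolic metric, is a nonpositively curved metric $h$ on $N$.

We now construct $w$. Enumerate as $(B_j)_{j\geq1}$ the open balls with rational centre and radius, and set $\Omega_1=B$. Suppose that $\Omega_j\subset B$ is open, with measure $|\Omega_j|>|B|/2$. Choose $y_j\in\Omega_j$, and take it in $B_j$ if $B_j$ meets $\Omega_j$. For a large number $\lambda_j\geq j+1$, set
\begin{gather*}
\varepsilon_j=\exp(-\lambda_j^{1/4}),\qquad w_j=\varepsilon_j\,w_{\lambda_j}(\cdot-y_j),\\
\eta_j=\varepsilon_j\lambda_j^{-3},\qquad\Omega_{j+1}=\Omega_j\setminus(y_j+S_{\lambda_j}).
\end{gather*}
By Lemma \ref{ridge}, we can take $\lambda_j$ so large that
\begin{gather*}
B(y_j,\lambda_j^{-1/4})\subset\Omega_j,\qquad|\Omega_{j+1}|>|B|/2,\\
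\eta_j\leq\eta_{j-1},\qquad\|w_j\|_{C^{j+1}(B(0,\rho))}\leq2^{-j}\eta_{j-1}.
\end{gather*}
The sum $w=\sum_jw_j$ is smooth and convex, with $\|w\|_{C^2}\leq\eta_0$. This defines $u$ and $h$. They have the following properties.

First, $\Omega=\bigcap_j\Omega_j$ has positive measure. Each point of $\Omega$ is the limit of a subsequence of $(y_j)$, because it lies in arbitrarily small balls $B_j$.

Second, $u''\geq\frac12dy_1^2$ on $B$.

Third, let $E$ be $\partial_{y_2}$ or $\partial_{y_3}$. On $\Omega_j$ we have $u_0''(\cdot,E)=0$, and $w_k''=0$ for $k<j$. Therefore
\begin{equation}\label{dominant}
\big|u''(\cdot,E)-w_j''(\cdot,E)\big|\leq\varepsilon_j\lambda_j^{-3}\qquad\text{on }B(y_j,\lambda_j^{-1/4}).
\end{equation}

\subsection{Proof of Theorem \ref{A}}

Suppose that $\varphi:M\to(N,h)$ is CR-harmonic and surjective.

\emph{Step 1: choice of a point.} Let $Z$ be the set of points of $\varphi^{-1}(B)$ where $T\varphi$ is invertible and $dy_1(a)=0$. At such a point, $f=y_1\circ\varphi$ satisfies $df\neq0$ and $Df=\Db f=0$, so that $\kappa f\neq0$. By \eqref{c1}, the differential of $T_1f$ does not vanish there. Hence $Z$ is locally contained in a hypersurface, and $\varphi(Z)$ has measure zero. By Sard's theorem, there is a regular value $y_\infty\in\Omega\setminus\varphi(Z)$.

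Choose a preimage of $y_\infty$, and use $\varphi$ to identify its neighbourhood with a neighbourhood of $y_\infty$. Then $a=T_1$, and the field $Y$ of Lemma \ref{lewy} is a smooth complex vector field near $y_\infty$. As $dy_1(a)\neq0$ at $y_\infty$, we have $H\neq\ker dy_1$ there, so we can choose $E\in\{\partial_{y_2},\partial_{y_3}\}$ with $\theta(E)\neq0$. Moreover $u''(\bar a,a)>0$, and $\theta(b)-\theta(\bar b)=i$. Consequently,
\begin{equation}\label{nondeg}
\theta(Y)\,\theta(E)=\frac{u''(\bar a,a)\,\theta(\bar b)\,\theta(E)}{1-|du|^2}\neq0\qquad\text{at }y_\infty.
\end{equation}

\emph{Step 2: an upper bound.} We restrict to a subsequence along which $y_j\to y_\infty$. Let $F_j=F_{y_j}$ be the CR functions \eqref{peak} given by a local embedding of $M$. Then $dF_j(y_j)\to i\xi$, where $\xi$ is a nonzero real multiple of $\theta$ at $y_\infty$. Take $\chi\in C_c^\infty(\mathbb B)$, equal to $1$ near $0$, and set
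\[
G_j(y)=\chi\big(\lambda_j^{1/4}(y-y_j)\big)\,e^{\lambda_jF_j(y)}.
\]
Then $G_j=O(1)$ and $\|G_j\|_{C^1}=O(\lambda_j)$. Since $F_j$ is CR, only the cut-off contributes to $\Db G_j$, and $\Db G_j=O(\exp(-c'\lambda_j^{1/2}))$ for some $c'>0$. Lemma \ref{lewy} gives
\[
\int G_j\,u''(Y,E)\,\vol=-\int\la p,E\ra\,\Db G_j\,\vol=O(\varepsilon_j\lambda_j^{-3}).
\]
We divide by $\varepsilon_j$, and use \eqref{dominant} and Lemma \ref{ridge}(3). We obtain
\begin{equation}\label{upper}
I_j:=\int G_j\,(\Hess|y-y_j|)(Y,E)\,\vol=O(\lambda_j^{-3}).
\end{equation}

\emph{Step 3: the asymptotics of $I_j$.} Write the measure $\vol$ as $\varrho\,dy$, and change variables by $y=y_j+z/\lambda_j$. Then
\[
\lambda_j^2I_j=\int_{\R^3}e^{\Phi_j(z)}\,(\Hess|z|)(A_j(z),E)\,dz,
\]
where
\[
\Phi_j(z)=\lambda_jF_j(y_j+z/\lambda_j),\qquad A_j(z)=\chi(\lambda_j^{-3/4}z)\,(\varrho Y)(y_j+z/\lambda_j).
\]
On the support of $A_j$, we have $\Re\Phi_j\leq0$ and $|\nabla\Phi_j|\geq|\xi|/2$. There, the derivatives of order $k$ of $A_j$ and of $\nabla\Phi_j$ are $O((1+|z|)^{-k})$, uniformly in $j$.

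Split the integral with a smooth dyadic partition of unity. On the piece $|z|\sim2^l$, with $l\geq1$, integrate by parts three times, using $e^{\Phi_j}=|\nabla\Phi_j|^{-2}\,\overline{\nabla\Phi_j}\cdot\nabla e^{\Phi_j}$. As $\Hess|z|$ is homogeneous of degree $-1$, this piece is $O(2^{-l})$, uniformly in $j$. We may thus pass to the limit piece by piece. Locally uniformly, $\Phi_j\to i\xi\cdot z$ and $A_j\to(\varrho Y)(y_\infty)$. Away from $0$, the Fourier transform of $\Hess|z|$ is $8\pi\,\xi\otimes\xi/|\xi|^4$. Hence
\[
\lambda_j^2I_j\longrightarrow\frac{8\pi\,\varrho\,\xi(Y)\,\xi(E)}{|\xi|^4}\bigg|_{y_\infty}.
\]
This limit is nonzero by \eqref{nondeg}, which contradicts \eqref{upper}. Finally, a map of nonzero degree is surjective. \qed

\begin{ex}\label{stein}
Let $N$ be obtained by integral surgery on the figure-eight knot, with a sufficiently negative coefficient. It is hyperbolic \cite{Thu80}. The surgery is Legendrian, so $N$ bounds a Stein domain \cite{Eli90,Gom98}. Let $M$ be $N$ with the induced CR structure, which is embeddable. Then no CR-harmonic map $M\to(N,h)$ is homotopic to the identity.
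\end{ex}

\section{Second variation}\label{sechess}

\subsection{Computation of the Hessian}

In this section, $N$ is a locally symmetric space of nonpositive curvature, and $\varphi$ is CR-harmonic. The endomorphisms $\Rm(U,V)$ span a parallel subbundle $\mathfrak k\subset\mathfrak{so}(TN)$. As the curvature operator is semidefinite, $\mathfrak k$ has a parallel positive definite inner product such that
\[
\la\xi,\Rm(U,V)\ra=\la\xi U,V\ra\qquad(\xi\in\mathfrak k).
\]
Moreover, $\Rm$ is invariant under $\mathfrak k$, that is, $[\xi,\Rm(U,V)]=\Rm(\xi U,V)+\Rm(U,\xi V)$. Taking $\xi=\sigma$, we get
\begin{equation}\label{jacobi}
\la[\Rm(\bar a,a),\sigma],\bar\sigma\ra=-\la\Rm(\sigma\bar a,a)+\Rm(\bar a,\sigma a),\bar\sigma\ra=|\sigma\bar a|^2-|\sigma a|^2.
\end{equation}

Let $L$ be the linearization at $\varphi$ of the gradient of $\En$, extended complex linearly. For a section $v$ of $\varphi^*TN\otimes\C$, set $Q(v)=(Lv,v)$. Since $L$ is real and symmetric, $Q(v)=Q(\Re v)+Q(\Im v)$.

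\begin{prop}\label{hess}
Set $e=\Db v$, $m=\Rm(v,a)$ and $n=\Rm(v,b)$. Then
\begin{align*}
Q(v)={}&\|De+m\bar a\|^2+(\kappa e,e)+(\kappa m,m)-\|n\|^2\\
&-2\Re\big(m,\Rm(v,p)\big)+2\Re(\bar\sigma v,e).
\end{align*}
\end{prop}

\begin{proof}
We extend covariant variations complex linearly in $v$. Those of $a$ and $\bar a$ are $Dv$ and $e$. That of $\bar b$ is $\beta=De+m\bar a$, and that of $b=\bar b+iR\varphi$ is $\beta'=\beta-\kappa v$. As $\Rm$ is parallel, Proposition \ref{grad} gives
\[
Lv=D\big(\Db\beta'+\Rm(v,\bar a)b-i\bar\tau Dv\big)+m\bar p-\Rm(Dv,b)\bar a-\Rm(a,\beta')\bar a-\sigma e.
\]
We pair with $\bar v$ and integrate by parts. Since $-\la\Rm(a,\beta')\bar a,\bar v\ra=\la\beta',\bar ma\ra$, we find
\begin{align*}
Q(v)={}&(\beta',\beta)-\big(\Rm(v,\bar a)b,e\big)+i(\bar\tau Dv,e)\\
&-\big(m,\Rm(v,p)\big)+\big(\Rm(Dv,b),m\big)+(e,\bar\sigma v).
\end{align*}
Now $(\beta',\beta)=\|\beta\|^2+(\Db\kappa v,e)+(\Rm(\kappa v,a),m)$. By \eqref{c2} and \eqref{ka},
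\begin{align*}
\Db\kappa v&=\kappa e-i\bar\tau Dv-\Rm(\bar a,b)v+\bar\sigma v,\\
\Rm(\kappa v,a)+\Rm(Dv,b)&=\kappa m-\Rm(v,p)+Dn.
\end{align*}
Finally, $\Db m=n+\Rm(e,a)$, so that
\[
(Dn,m)=-\|n\|^2-\big(n,\Rm(e,a)\big)=-\|n\|^2-\big(\Rm(b,v)\bar a,e\big).
\]
The torsion terms cancel. The sum differs from the stated formula by
\[
-\big(\Rm(v,\bar a)b+\Rm(\bar a,b)v+\Rm(b,v)\bar a,\,e\big),
\]
which vanishes by the Bianchi identity.
\end{proof}

\subsection{Wave packets}

Fix $x_0\in M$ and a frame $T_1$ near $x_0$. We call a section \emph{flat} if it vanishes to infinite order at $x_0$. No embeddability is assumed here.

\begin{lemm}\label{phase}
Near $x_0$, there is a function $F$ such that $\Db F$ is flat, $F(x_0)=0$, $dF(x_0)=i\theta$, and $\Re F\leq-c\,|\cdot-x_0|^2$. At $x_0$, the tensor $g=DF$ satisfies
\[
g=0,\qquad\Db g=-1,\qquad\Db^2g=0.
\]
Moreover, there is a section $v_1$ such that $V=a+gv_1$, regarded as a section of spin $0$, has flat $\Db V$, and such that $\Rm(v_1,a)=-\sigma$ at $x_0$.
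\end{lemm}

\begin{proof}
The equation $T_{\bar1}z=0$ can be solved in formal power series, with arbitrary data on a noncharacteristic hypersurface. Borel's lemma then gives $z_1,z_2$ with $\Db z_1,\Db z_2$ flat and $dz_1\wedge dz_2\neq0$. They embed a neighbourhood of $x_0$ as a strictly pseudoconvex hypersurface of $\C^2$. Let $F$ be the Levi polynomial \eqref{peak} at $x_0$. By \eqref{c1} and \eqref{c2}, modulo flat terms,
\[
\Db g=-\kappa F,\qquad\Db^2g=i\bar\tau g.
\]
As $\Re F$ has a nondegenerate maximum at $x_0$, the real number $\kappa F(x_0)$ is positive. We normalize it to $1$.

Set $V_0=a$, regarded as a section of spin $0$. If $\Db V_k=g^ks_k$, then
\[
V_{k+1}=V_k-\frac{g^{k+1}s_k}{(k+1)\,T_{\bar1}g}
\]
satisfies $\Db V_{k+1}=g^{k+1}s_{k+1}$ for some smooth $s_{k+1}$. Borel's lemma gives $v_1$, with $v_1(x_0)=s_0(x_0)$. Since $s_0\in b+\C a$, we have $\Rm(v_1,a)=-\sigma$ at $x_0$.
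\end{proof}

Let $\chi$ be a cut-off function with small support, equal to $1$ near $x_0$. For large $\lambda$, let $\psi$ be the positive multiple of $\chi e^{\lambda F}$ with $\|\psi\|=1$. If $s$ is independent of $\lambda$ and vanishes to order $k$ at $x_0$, then $\|\psi s\|=O(\lambda^{-k/2})$. We write $\equiv$ for equality modulo terms which are $O(\lambda^{-\infty})$ with all their derivatives. Thus
\begin{gather*}
\Db(\psi s)\equiv\psi\,\Db s,\qquad D(\psi s)\equiv\psi\,(\lambda gs+Ds),\\
\kappa(\psi s)\equiv\psi\,\big(\lambda(\kappa F)s+\kappa s\big).
\end{gather*}
We call \emph{small packet} a family $\xi\equiv\lambda^{-1}\psi s$, with $s$ independent of $\lambda$, and we call $s(x_0)$ its \emph{value}. If $\xi$ is a small packet, so is $\Db\xi$, and $\|\xi\|=O(\lambda^{-1})$. Furthermore, as $\lambda\to\infty$,
\begin{equation}\label{rules}
\begin{gathered}
\lambda(\xi,\psi s')\to\la s,\bar s'\ra(x_0),\qquad\lambda(\kappa\xi,\xi)\to|s(x_0)|^2,\\
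\lambda\|D\xi\|^2\to|s(x_0)|^2.
\end{gathered}
\end{equation}
The last limit follows from $\|D\xi\|^2=(\kappa\xi,\xi)+\|\Db\xi\|^2+O(\|\xi\|^2)$, which is a consequence of \eqref{c1}.

\begin{defi}
A point $x_0$ is \emph{regular} for $\varphi$ if, at $x_0$, the linear map $\Rm(\cdot,a):TN\otimes\C\to\mathfrak k\otimes\C$ is onto.
\end{defi}

\begin{prop}\label{packet}
If $x_0$ is regular, there are sections $v_\lambda$, supported in any prescribed neighbourhood of $x_0$, such that
\[
\lim_{\lambda\to\infty}\lambda\,Q(v_\lambda)\leq-\Big(\tfrac12|\sigma\bar a|^2+|\sigma a|^2+|\Rm(a,p)|^2\Big)(x_0).
\]
\end{prop}

\begin{proof}
We take $v=v_\lambda=\psi\,(V+\lambda^{-1}W)$, where the section $W$ will be chosen at the end. Set $m_1=\Rm(v_1,a)$, regarded as a section of spin $0$, and
\[
f=\lambda^{-1}\psi\,m_1,\qquad r=m-Df.
\]
Since $m=\psi\,(gm_1+\lambda^{-1}\Rm(W,a))$, the families $e$, $f$ and $r$ are small packets. Their values are respectively
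\[
\epsilon=\Db W,\qquad-\sigma,\qquad\mu=\Rm(W,a)-Dm_1.
\]
Here and in all the limits below, tensors are evaluated at $x_0$. Because $x_0$ is regular, we can give $\epsilon$ and $\mu$ any values by choosing the $1$-jet of $W$. Set $\zeta=\sigma\bar a$, so that $D\bar p=\zeta$ by \eqref{EL}. We examine the terms of Proposition \ref{hess} in turn.

\emph{The first two terms.} We have $De+m\bar a=D(e+f\bar a)-f\bar b+r\bar a$, and $e+f\bar a$ is a small packet of value $\epsilon-\zeta$. By \eqref{rules},
\begin{equation}\label{t1}
\lambda\big(\|De+m\bar a\|^2+(\kappa e,e)\big)\to|\epsilon-\zeta|^2+|\epsilon|^2.
\end{equation}

\emph{The next two terms.} Consider the Hermitian form $q(s,s')=(\kappa s,s')-(\Db s,\Db s')$. Since $\Db m=n+\Rm(e,a)$,
\[
(\kappa m,m)-\|n\|^2=q(m,m)+2\Re\big(n,\Rm(e,a)\big)+O(\lambda^{-2}),
\]
and $\lambda(n,\Rm(e,a))\to\la\sigma,\Rm(\bar\epsilon,\bar a)\ra=-\la\zeta,\bar\epsilon\ra$.

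To compute $q(m,m)$, let $s'$ be $Df$ or $r$, so that $\|s'\|=O(\lambda^{-1/2})$. By the conjugate of \eqref{c2}, $\|\kappa Df-D\kappa f\|=O(\lambda^{-1})$. Using \eqref{c1}, we get
\begin{align*}
q(Df,s')&=-(\kappa f+\Db Df,\Db s')+O(\lambda^{-3/2})\\
&=-\big(D\Db f+[\Rm(\bar a,a),f],\Db s'\big)+O(\lambda^{-3/2}).
\end{align*}
As $\Db r$ is a small packet, this gives $q(Df,r)=O(\lambda^{-3/2})$. For $s'=Df$, it gives
\[
q(Df,Df)=(\Db f,\Db^2Df)-\big([\Rm(\bar a,a),f],\Db Df\big)+O(\lambda^{-3/2}).
\]
Up to small packets, $\Db Df$ and $\Db^2Df$ are $\psi\,\Db(gm_1)$ and $\psi\,\Db^2(gm_1)$. By Lemma \ref{phase}, $\Db(gm_1)=\sigma$ and $\Db^2(gm_1)=-2\Db m_1$ at $x_0$. With \eqref{jacobi}, we obtain
\[
\lambda\,q(Df,Df)\to-2|\Db m_1|^2+|\zeta|^2-|\sigma a|^2.
\]
Finally $\lambda\,q(r,r)\to|\mu|^2$. Altogether,
\begin{equation}\label{t2}
\lambda\big((\kappa m,m)-\|n\|^2\big)\to|\mu|^2-2|\Db m_1|^2+|\zeta|^2-|\sigma a|^2-2\Re\la\zeta,\bar\epsilon\ra.
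\end{equation}

\emph{The last two terms.} Integration by parts gives
\[
\big(m,\Rm(v,p)\big)=\big(r,\Rm(v,p)\big)-\big(f,\Rm(e,p)+\Rm(v,\Db p)\big).
\]
At $x_0$, we have $\la\sigma,\Rm(\bar a,D\bar p)\ra=\la\zeta,\zeta\ra$ and $\bar\sigma a=\bar\zeta$. Hence
\begin{equation}\label{t3}
\lambda\big(m,\Rm(v,p)\big)\to\la\mu,\Rm(\bar a,\bar p)\ra+\la\zeta,\zeta\ra,\qquad\lambda(\bar\sigma v,e)\to\la\bar\zeta,\bar\epsilon\ra.
\end{equation}

We insert \eqref{t1}, \eqref{t2} and \eqref{t3} into Proposition \ref{hess} and complete the squares. Since $|\zeta-\frac12\bar\zeta|^2=\frac54|\zeta|^2-\Re\la\zeta,\zeta\ra$, the terms $\Re\la\zeta,\zeta\ra$ cancel, and
\begin{align*}
\lambda\,Q(v)\to{}&2\big|\epsilon-\zeta+\tfrac12\bar\zeta\big|^2+|\mu-\Rm(a,p)|^2\\
&-\tfrac12|\zeta|^2-|\sigma a|^2-|\Rm(a,p)|^2-2|\Db m_1|^2.
\end{align*}
It remains to choose $\epsilon=\zeta-\frac12\bar\zeta$ and $\mu=\Rm(a,p)$.
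\end{proof}

\begin{theo}\label{unstable}
Let $\varphi$ be a CR-harmonic map of finite Morse index, from a closed strictly pseudoconvex CR $3$-manifold to a locally symmetric space of nonpositive curvature. At every regular point,
\[
\Rm(a,b)=0\qquad\text{and}\qquad\Rm(a,p)=0.
\]
\end{theo}

\begin{proof}
Since $|\sigma|^2=\la\sigma\bar a,\bar b\ra$, the bound of Proposition \ref{packet} is negative at any regular point where the conclusion fails. These points form an open set. If it is not empty, it contains infinitely many disjoint balls, and each of them supports a real section on which $Q$ is negative. As $L$ is a differential operator, $Q$ is negative definite on the span of these sections.
\end{proof}

\begin{ex}
If $N$ is a hyperbolic surface, then $\mathfrak k$ has rank one, and $\Rm(U,V)=0$ if and only if $U$ and $V$ are linearly dependent. A point is regular if and only if $a\neq0$. If $N$ is modelled on $\mathrm{SL}_k(\R)/\mathrm{SO}(k)$, then $a$ is a traceless complex symmetric matrix, and $\Rm$ is given by the commutator. When the eigenvalues of $a$ are distinct, the kernel of $\Rm(\cdot,a)$ has dimension $k-1$. The image then has dimension $k(k-1)/2$, and the point is regular. For real hyperbolic targets of dimension at least $3$ there are no regular points, and the theorem gives no information.
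\end{ex}

\section{Maps into hyperbolic surfaces}\label{secsurf}

In this section, $N$ is a closed hyperbolic surface.

\subsection{Maps of finite index}

The following argument is familiar for pluriharmonic maps of rank two, see \cite{CT89}.

\begin{lemm}\label{factor}
Let $\varphi$ be a submersion from a manifold to $N$. Suppose that $T\varphi=\alpha+\bar\alpha$, with $d^\nabla\alpha=0$ and $\alpha=s\,\eta$, where $s$ is a section of $\varphi^*TN\otimes\C$ and $\eta$ is a complex $1$-form. Then locally $\varphi=\phi\circ f$, where $f$ is a submersion to $\C$ with $df\in\C\eta$, and $\phi$ is harmonic.
\end{lemm}

\begin{proof}
As $\varphi$ is a submersion, $s$ and $\bar s$ are independent, $\eta\wedge\bar\eta\neq0$, and $\eta$ vanishes on the fibres of $\varphi$. Pairing $d^\nabla\alpha=0$ with $\bar s$ shows that $d\eta$ is a multiple of $\eta$. Hence the Lie derivative of $\eta$ along a vertical field lies in $\C\eta$. The line $\C\eta$ therefore descends to a complex structure on the local space of fibres. Let $f$ be a holomorphic coordinate for it. Then $\varphi=\phi\circ f$ and $\alpha=f^*\partial\phi$, so $d^\nabla\partial\phi=0$, which means that $\phi$ is harmonic.
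\end{proof}

\begin{theo}\label{local}
Let $\varphi:M\to N$ be a CR-harmonic map of finite Morse index.
\begin{enumerate}
\item Near every point where it has rank two, $\varphi=\phi\circ f$, with $f$ a CR function and $\phi$ harmonic.
\item If $M$ is locally embeddable, then either $\varphi$ is CR-pluriharmonic, or its lift to the universal covers takes values in a geodesic. In the latter case, $\varphi_*\pi_1(M)$ is cyclic.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem \ref{unstable}, $\sigma=0$ and $\Rm(a,p)=0$ wherever $a\neq0$, hence everywhere. Consequently
\[
\Rm(a,\bar p)=\Db\sigma=0,\qquad\Db p=0,
\]
the second equality being \eqref{EL}.

Let $U$ be the open set where $p\neq0$. If $a$ vanishes on an open set, so does $p$. Thus $a\neq0$ on a dense subset of $U$, and by continuity $a$ and $\bar p$ are multiples of $p$ on all of $U$. Locally on $U$, we can therefore write $p=p_0\nu$, where $\nu$ is a real unit vector field along $\varphi$. As $\Db\nu$ is orthogonal to $\nu$, the equation $\Db p=0$ gives $\Db\nu=0$, and so $D\nu=0$. Since $a\in\C\nu$, we get $b\in\C\nu$ and $R\varphi\in\R\nu$, and \eqref{c1} gives $\nabla_0\nu=0$. So $\nu$ is parallel and spans the image of $T\varphi$. Hence $\varphi$ has rank at most one on $U$, and its lift maps each connected component of the preimage of $U$ into a geodesic.

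Near a point of rank two, we thus have $p=0$, $a\neq0$ and $b\in\C a$. By \eqref{domega}, Lemma \ref{factor} applies to $\omega=a\eta$. As $\eta(T_{\bar1})=0$, the function $f$ is CR. This proves (1).

For (2), suppose that $U$ is not empty, and let $U_0$ be a component of its preimage in the universal cover of $M$. Let $S$ be equal to $\la p,p\ra$ on $U_0$, and to $0$ elsewhere. Since $p$ vanishes on $\partial U_0$, the tensor $S$ is of class $C^1$, and $\Db S=0$. It does not vanish on $U_0$, where it equals $p_0^2$. If $(z_1,z_2)$ is a local CR embedding, then $dz_1\wedge dz_2=s\,\theta\wedge\theta^1$, with $s\neq0$ and $\Db s=0$. So $S/s^2$ is a CR function. By Lewy's extension theorem \cite{Lew56}, it extends holomorphically to one side of the hypersurface, and therefore has the unique continuation property. It follows that $S$ cannot vanish on an open set, that is, $U_0$ is dense. The lift of $\varphi$ then maps into a geodesic, and is not constant. The group $\varphi_*\pi_1(M)$ preserves this geodesic, and it is discrete and torsion-free, so it is cyclic.
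\end{proof}

\subsection{Relation with K\"ahler fillings}

Let $X$ be a compact connected K\"ahler surface with strictly pseudoconvex boundary $M$. Every embeddable $M$ bounds such a surface \cite{Lem95}. For a map $\tilde\varphi:X\to N$, set
\[
\alpha=\partial\tilde\varphi,\qquad\Theta=d^\nabla\alpha.
\]
Then $\Theta$ is an imaginary $(1,1)$-form. The map is harmonic if $\Theta$ is primitive, and \emph{pluriharmonic} if $\Theta=0$.

The next lemma is the identity of Siu and Sampson \cite{Siu80,Sam86}, with its boundary term. For functions, it is the argument of \cite{Tak20}, where a complete metric is used instead.

\begin{lemm}\label{siu}
Let $\tilde\varphi:X\to N$ be harmonic and smooth up to the boundary, and let $\varphi=\tilde\varphi|_M$. Then $\En(\varphi)\geq0$, with equality if and only if $\tilde\varphi$ is pluriharmonic. In that case, $\alpha$ has complex rank at most one.
\end{lemm}

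\begin{proof}
Write $\alpha=\alpha_1dz^1+\alpha_2dz^2$, in coordinates which are unitary at a given point. Only the $(0,2)$-part of the curvature of $\tilde\varphi^*TN$ contributes to $\la\alpha\wedge d^\nabla\Theta\ra$. As $\Theta$ is imaginary and anti-self-dual,
\[
d\la\alpha\wedge\Theta\ra=\la\Theta\wedge\Theta\ra+2|\Rm(\alpha_1,\alpha_2)|^2\,dz^1\wedge dz^2\wedge d\bar z^1\wedge d\bar z^2
\]
is a sum of two nonnegative $4$-forms, the first of which vanishes only where $\Theta=0$. On $M$, the forms $\alpha$ and $\omega$ agree on $H$ and have the same real part. Hence $\alpha|_M=\omega+is\,\theta$, with $s$ real. Since $\theta\wedge d^\nabla\omega=0$, Stokes' formula gives
\[
2\En(\varphi)=\int_Xd\la\alpha\wedge\Theta\ra+\|s\|^2.
\]
So $\En(\varphi)\geq0$, and equality forces $\Theta=0$ and $\Rm(\alpha_1,\alpha_2)=0$. Conversely, suppose that $\Theta=0$. Then $s=-\Theta(T_1,T_{\bar1})=0$, so $d^\nabla\omega=0$ and $\En(\varphi)=0$.
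\end{proof}

\begin{theo}\label{filling}
Let $\varphi:M\to N$ be a map which extends continuously to $X$, and such that $\varphi_*\pi_1(M)$ is not cyclic. The following are equivalent:
\begin{enumerate}
\item $\varphi$ minimizes $\En$ in its homotopy class;
\item $\varphi$ is CR-harmonic and has finite Morse index;
\item every extension of $\varphi$ to $X$ is homotopic, relative to $M$, to a pluriharmonic map smooth up to the boundary.
\end{enumerate}
\end{theo}

\begin{proof}
We use the following theorem of R.~Hamilton: every map from a compact manifold with boundary to a closed nonpositively curved manifold, with smooth boundary values, is homotopic relative to the boundary to a harmonic map which is smooth up to the boundary \cite{Ham75}.

Clearly (1) implies (2). Assume (2). By Theorem \ref{local}, $p=0$, so $\En(\varphi)=0$ by \eqref{domega} and \eqref{energy}. The harmonic extensions given by Hamilton's theorem are then pluriharmonic by Lemma \ref{siu}, which is (3). Finally, assume that $\varphi$ has a pluriharmonic extension. Then $\En(\varphi)=0$. Every map homotopic to $\varphi$ extends to $X$, hence has a harmonic extension, hence has nonnegative energy. This gives (1).
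\end{proof}

The last implication does not use the assumption on $\varphi_*\pi_1(M)$. This completes the proof of Theorem \ref{B}.

\begin{cor}\label{retract}
Suppose that $X$ is a closed tubular neighbourhood of a smooth compact complex curve $C$ of genus at least $2$, with projection $\pi$. Give $C$ its hyperbolic metric. The homotopy class of $\pi|_M$ contains a minimizer of $\En$, or merely a CR-harmonic map of finite Morse index, if and only if there is a holomorphic retraction $X\to C$, smooth up to the boundary.
\end{cor}

\begin{proof}
A holomorphic retraction is pluriharmonic and homotopic to $\pi$, so its boundary value is a minimizer. Conversely, Theorem \ref{filling} provides a pluriharmonic map $\tilde\varphi$ homotopic to $\pi$. Its restriction to $C$ is harmonic and homotopic to the identity, so it is the identity, by the uniqueness theorem of P.~Hartman \cite{Har67}. Thus $\tilde\varphi$ is a submersion near $C$. By Lemmas \ref{siu} and \ref{factor}, near each point of $C$ we can write $\tilde\varphi=\phi\circ f$, with $f$ holomorphic. Restricting to $C$, we see that $\phi$ is holomorphic. So $\tilde\varphi$ is holomorphic near $C$. Being pluriharmonic, it is real-analytic in the interior of $X$, and it is therefore holomorphic everywhere.
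\end{proof}

\begin{ex}\label{sym}
Let $C=\mathbb D/\Gamma$ be a closed hyperbolic Riemann surface. For small $r>0$, let $X\subset\mathrm{Sym}^2C$ be the set of unordered pairs of points at distance at most $r$. It is a tubular neighbourhood of the diagonal, which we identify with $C$. The function
\[
\log|1-z\bar w|^2-\log(1-|z|^2)-\log(1-|w|^2)
\]
on $\mathbb D\times\mathbb D$ is an increasing function of the distance from $z$ to $w$. Its Levi form at $(z,0)$ is
\[
(1-|z|^2)^{-2}|dz|^2+|dw|^2-2\Re(dz\,d\bar w),
\]
which is positive definite for $z\neq0$. Hence $M=\partial X$ is strictly pseudoconvex. It is embeddable, and locally homogeneous under $\mathrm{PSL}_2(\R)$.

There is no holomorphic retraction $X\to C$. Indeed, in a local coordinate it would be a symmetric holomorphic function $\mu(z,w)$ with $\mu(z,z)=z$, so that $\partial_z\mu=\partial_w\mu=\frac12$ on the diagonal. Set $k(z)=4\,\partial_z\partial_w\mu(z,z)$. Under a change of coordinate $\hat z=g(z)$, differentiating $g(\mu(z,w))=\hat\mu(g(z),g(w))$ gives
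\[
(\hat k\circ g)\,g'-k=g''/g'.
\]
The forms $k\,dz$ would thus define a holomorphic connection on the canonical bundle of $C$, which has nonzero degree.

Now let $\varphi:M\to C$ send a pair to its midpoint. This map is locally equivariant under $\mathrm{PSL}_2(\R)$. The half-turn about the midpoint fixes the unordered pair, and acts by $-1$ on the tangent plane at the midpoint. The gradient of $\En$ is invariant under it, so it vanishes. Thus $\varphi$ is CR-harmonic, and $\En$ is nonnegative on its homotopy class. Nevertheless, by Corollary \ref{retract}, this class contains no minimizer, and all the CR-harmonic maps it contains have infinite Morse index.
\end{ex}

\end{document}
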